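\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\Ti}{\mathbb{T}}
\newcommand{\Zi}{\mathbb{Z}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1.}\ }
\newcommand{\eop}{\hfill$\Box$\bigskip}
\newcommand{\cond}[1]{\par\noindent{\rm (#1)}$\;$}

\begin{document}

\noindent{\bf\Large Subordination of Kreiss operators\\ and the Ritt condition}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Dungey proved that $I-(I-T)^{\alpha}$ is a Ritt operator for every Kreiss operator $T$ and $0<\alpha<1$. We determine all probabilities $F$ on the non-negative integers for which $\sum_k F(k)T^k$, summed in Abel's sense, has this property. There is one criterion for Hilbert spaces, which is also the criterion for superreflexive spaces, and a strictly stronger one for general Banach spaces. The first rests on a functional calculus of bounded $p$-variation for Kreiss operators. For power-bounded operators in Hilbert spaces or $L^p$ spaces, $1<p<\infty$, we show that Dungey's necessary condition on the generating function of $F$ is also sufficient.

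\section{Introduction}\label{s1}

Let $X$ be a complex Banach space, and let $F$ be a probability on $\Zi^+:=\{0,1,2,\ldots\}$. Write $\Di$ for the open unit disc, $\Ti$ for its boundary, and
\[
\phi_F(z):=\sum_{k\geq0}F(k)z^k,\qquad z\in\Db,
\]
for the generating function of $F$. An operator $T\in{\cal L}(X)$ is a {\it Kreiss} operator, with constant $K$, if $\sigma(T)\subseteq\Db$ and
\[
\|(\mu I-T)^{-1}\|\leq K(|\mu|-1)^{-1},\qquad |\mu|>1 .
\]
It is a {\it Ritt} operator if the right side can be replaced by $c|\mu-1|^{-1}$. Equivalently, $T$ is power-bounded and $\sup_n n\|T^n-T^{n+1}\|<\infty$. For a Kreiss operator $T$ we define the subordinated operator
\begin{equation}\label{eabel}
\Psi(F;T):=\lim_{\rho\uparrow1}\sum_{k\geq0}F(k)\rho^kT^k
\end{equation}
whenever the limit exists in norm. Power-bounded operators are Kreiss operators, and for them (\ref{eabel}) is just $\sum_kF(k)T^k$.

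Dungey \cite[Theorems 1.1 and 1.2]{Dun} found two basic families of probabilities that turn every power-bounded operator into a Ritt operator. They are $A_\alpha$, with generating function $1-(1-z)^\alpha$, and $Z_\alpha(k)=\zeta(1+\alpha)^{-1}k^{-1-\alpha}$, $k\geq1$, where $0<\alpha<1$. For $A_\alpha$ he extended the conclusion to all Kreiss operators \cite[Theorem 1.3]{Dun}. He also gave a necessary condition \cite[Theorem 4.1]{Dun}, which can be written as the {\it Stolz condition}
\begin{equation}\label{estolz}
|1-\phi_F(z)|\leq c\,(1-|\phi_F(z)|),\qquad z\in\Db .
\end{equation}
Gomilko and Tomilov \cite{GT} showed that (\ref{estolz}) is sufficient for power-bounded operators when $(F(k))_{k\geq1}$ is completely monotone, and their method also recovers Dungey's theorem on Kreiss operators. For completely monotone $F$, Cuny \cite{Cun} expressed (\ref{estolz}) as a condition on the tail of $F$.

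The aim of this paper is to solve the problem for Kreiss operators with no assumption on $F$. For $E\subseteq\Ti$, $p\geq1$ and a function $f$ on $\Ti$, put
\[
\Var_p(f;E):=\sup\Big(\sum_k|f(\zeta_k)-f(\zeta_k')|^p\Big)^{1/p},
\]
where the supremum is over finite families of non-overlapping arcs $[\zeta_k,\zeta_k']$ with endpoints in $E$. Set $\Var_p f:=\Var_p(f;\Ti)$ and $\|f\|_{V_p}:=\|f\|_\infty+\Var_pf$. Recall that $X$ is superreflexive if and only if it has an equivalent uniformly convex norm \cite{Enf}. Our main result is the following.

\begin{thm}\label{tmain}
For a probability $F$ on $\Zi^+$, the following are equivalent.
\cond{I} For every Kreiss operator $T$ in a Hilbert space, $\Psi(F;T)$ exists and is a Ritt operator.
\cond{II} For every Kreiss operator $T$ in a superreflexive space, $\Psi(F;T)$ exists and is a Ritt operator.
\cond{III} $F$ satisfies (\ref{estolz}), and for each $p>1$ there is $c_p$ such that
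\begin{equation}\label{evar}
\Var_p\big(\phi_F;\{z\in\Ti\colon|1-\phi_F(z)|\leq s\}\big)\leq c_p\,s,\qquad s>0 .
\end{equation}
\end{thm}

In general Banach spaces the variation is replaced by an area integral. Let $dA$ be normalized area measure on $\Di$.

\begin{thm}\label{tban}
For a probability $F$ on $\Zi^+$, the following are equivalent.
\cond{I} For every Kreiss operator $T$ in a Banach space, $\Psi(F;T)$ exists and is a Ritt operator.
\cond{II} $F$ satisfies (\ref{estolz}), and there is $c$ such that
\begin{equation}\label{earea}
\int_{\{|1-\phi_F|\leq s\}}\big(|\phi_F''|+s^{-1}|\phi_F'|^2\big)\,dA\leq c\,s,\qquad s>0 .
\end{equation}
\end{thm}

In both theorems one also obtains the best possible angle of sectoriality for $I-\Psi(F;T)$; see the end of Section~\ref{s5}. For monotone probabilities the criteria become elementary.

\begin{cor}\label{cmon}
Suppose that $(F(k))_{k\geq1}$ is non-increasing. Then the conditions of Theorem~\ref{tmain} hold if and only if, for some $c$,
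\begin{equation}\label{etail}
\sum_{k\leq n}kF(k)\leq c\,n\sum_{k>n}F(k),\qquad n\geq1 .
\end{equation}
If $(F(k))_{k\geq1}$ is convex, then (\ref{etail}) is also equivalent to the conditions of Theorem~\ref{tban}.
\end{cor}

The convex case covers $A_\alpha$, $Z_\alpha$ and the completely monotone probabilities of \cite{GT,Cun}. The next result shows that superreflexivity is the exact range of validity of Theorem~\ref{tmain}.

\begin{thm}\label{tsharp}
There is a probability $F$, non-increasing on $\Ni$ and satisfying the conditions of Theorem~\ref{tmain}, with the following property. If $X$ is not superreflexive, then the limit (\ref{eabel}) fails to exist for some Kreiss operator $T$ in a closed subspace of $\ell^2(X)$.
\end{thm}

For power-bounded operators in the classical reflexive spaces, nothing beyond (\ref{estolz}) is needed. Call $X$ {\it $\theta$-Hilbertian} if it is a complex interpolation space $[Y,H]_\theta$, where $H$ is a Hilbert space, $Y$ is a Banach space and $0<\theta<1$. Hilbert spaces and $L^p$ spaces, $1<p<\infty$, are examples.

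\begin{thm}\label{tpb}
A probability $F$ on $\Zi^+$ satisfies (\ref{estolz}) if and only if $\Psi(F;T)$ is a Ritt operator for every power-bounded $T$ in a Hilbert space. In that case the same holds in every $\theta$-Hilbertian space.
\end{thm}

Lancien and Le Merdy \cite{LL} obtained this conclusion for positive contractions of $L^p$, and for invertible operators with $\sup_{n\in\Zi}\|T^n\|<\infty$ in UMD lattices. We do not decide whether Theorem~\ref{tpb} extends to all superreflexive spaces, and we give no characterization for power-bounded operators in general Banach spaces.

The main tool of the paper is the following functional calculus. Let $A(\Di)$ be the disc algebra and ${\cal H}$ the algebra of functions holomorphic near $\Db$.

\begin{thm}\label{tcalc}
{\rm (I)}$\;$ Let $X$ be superreflexive and $K\geq1$. There exist $p>1$ and $c$, depending only on $X$ and $K$, such that
\[
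\|f(T)\|\leq c\,\|f\|_{V_p},\qquad f\in{\cal H},
\]
for every Kreiss operator $T\in{\cal L}(X)$ with constant $K$.
\cond{II} For each $p>1$ there is a Kreiss operator $T$ in a Hilbert space such that $\|f\|_{V_p}\leq c\,\|f(T)\|$ for all $f\in{\cal H}$.
\end{thm}

In general Banach spaces, Kreiss operators have the Besov calculus of Vitse \cite{Vit}, on which Theorem~\ref{tban} is based. A $V_p$ calculus in superreflexive spaces was obtained by Berkson \cite{Ber} for the much smaller class of trigonometrically well-bounded operators. Power savings over the linear bound on $\|T^n\|$, which correspond to $f(z)=z^n$, are the subject of recent work of Arnold \cite{Arn}.

\section{Preliminaries}\label{s2}

This section collects elementary facts on rational functions and on the Stolz condition. Throughout, $c$ denotes a positive constant which may change from line to line. When $F$ is fixed we write $\phi:=\phi_F$ and $\psi:=1-\phi_F$. For $f\in A(\Di)$ and $0<\rho<1$ set $f_\rho(z):=f(\rho z)$.

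Let $T$ be a Kreiss operator with constant $K$, so that
\begin{equation}\label{ekr}
\|(I-aT)^{-1}\|\leq K(1-|a|)^{-1},\qquad a\in\Di .
\end{equation}
Then $\rho T$ also satisfies (\ref{ekr}), and Cauchy's estimate gives $\|T\|\leq4K$. For the Blaschke factors
\[
b_a(z):=\frac{z-a}{1-\bar az}=-a+\frac{(1-|a|^2)z}{1-\bar az},\qquad a\in\Di,
\]
it follows that
\begin{equation}\label{emob}
\|b_a(T)\|\leq M:=1+8K^2 .
\end{equation}

The next lemma is well known; its first inequality is due to Dolzhenko.

\begin{lemma}\label{lrat}
If $r\in{\cal H}$ is rational of degree $n$, then
\[
\Var_1r\leq2\pi n\|r\|_\infty,\qquad \|r(T)\|\leq M^n\|r\|_\infty .
\]
\end{lemma}
\proof
By scaling, it suffices to prove the bounds $2\pi n$ and $M^n$ when $\|r\|_\infty<1$. Let $B$ be the Blaschke product of degree $n$ with the same poles as $r$, counting a possible pole at infinity. Then $r^{\#}(z):=B(z)\overline{r(1/\bar z)}$ belongs to ${\cal H}$, and $\|r^{\#}\|_\infty<1$. For $w\in\Ti$ the function $(r+wB)/(1+wr^{\#})$ is unimodular on $\Ti$, so by Rouch\'e's theorem it is a Blaschke product of degree $n$. Its mean over $w\in\Ti$ is $r$. Both bounds hold for Blaschke products of degree $n$, hence for $r$.
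\eop

We shall use Nevanlinna--Pick interpolation, with multiplicities, in the following form (see \cite[Chapters I and IV]{Gar}). It results from applying the Schur algorithm successively at the zeros of $B$.

\begin{lemma}\label{lpick}
Let $h\in H^\infty(\Di)$ with $\|h\|_\infty\leq\eta$, and let $B$ be a Blaschke product of degree $n$. There is a Blaschke product $B_1$ of degree at most $n$ such that $(h-\eta B_1)/B\in H^\infty(\Di)$.
\end{lemma}

Suppose that (\ref{estolz}) holds, and let $\lambda=\mu-1$ with $|\mu|>1$. Then $|\lambda+\psi|=|\mu-\phi|\geq1-|\phi|\geq c^{-1}|\psi|$. Hence, with a constant independent of $\mu$,
\begin{equation}\label{esep}
|\lambda|+|\psi|\leq c\,|\lambda+\psi|\quad\mbox{on }\Db .
\end{equation}
In the other direction, if $S$ is a Ritt operator and $w\in\sigma(S)\backslash\{0\}$, then $|\mu-1|\leq c|\mu-w|$ for $|\mu|>1$. Letting $\mu\to w/|w|$ gives $|1-w|\leq(c+1)(1-|w|)$. This inequality defines a closed convex set, and $\phi$ is the Poisson integral of its boundary values. We have shown the following.

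\begin{lemma}\label{lspec}
If $\phi(\Ti)\subseteq\sigma(S)$ for some Ritt operator $S$, then (\ref{estolz}) holds.
\end{lemma}

\section{A functional calculus for Kreiss operators}\label{s3}

In this section we prove Theorem~\ref{tcalc}(I). We need an approximation result, whose proof is given in the Appendix (Section~\ref{sapp}). For $p=1$ it was proved, without the logarithm, by Pekarskii \cite{Pek}.

\begin{prop}\label{papp}
Let $p\geq1$, and let $f\in A(\Di)$ with $\|f\|_{V_p}\leq1$. For each integer $m\geq2$ there is a rational function $r\in{\cal H}$ with
\[
\deg r\leq c\,m\log^2m,\qquad \|f-r\|_\infty\leq c\,m^{-1/p},
\]
where $c$ is an absolute constant.
\end{prop}

\proofof{Theorem~\ref{tcalc}(I)}
We may assume that $X$ is uniformly convex. By considering $\rho T$ and letting $\rho\uparrow1$, we may also assume that $\sigma(T)\subseteq\Di$. All constants chosen below depend only on $X$ and $K$.

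By uniform convexity there is $\gamma\in(1/2,1)$ such that, for $u,w\in X$ and $R>0$,
\begin{equation}\label{euc}
\|u\pm w\|\leq R,\quad \|w\|\geq(2M)^{-1}\|u\|\quad\Longrightarrow\quad\|u\|\leq\gamma R .
\end{equation}
Indeed, either $\|u\|\leq R/2$ or $\|w\|\geq R/(4M)$. Choose $\beta\in(0,1)$ close to $1$, and then $L$ large, so that
\[
\gamma_1:=\gamma\,4^{1-\beta}\,\frac{L+12}{L+1}<1 .
\]
Fix $p\in(1,1/\beta)$. Define
\[
N(f):=\|f\|_\infty^{1-\beta}\,\|f\|_{V_1}^{\beta},\qquad
\Lambda:=\sup\{\|f(T)\|/N(f)\colon 0\neq f\in{\cal H}\}.
\]
Then $\Lambda<\infty$, because $N(f)\geq\|f\|_\infty$ and $\sigma(T)\subseteq\Di$. We bound $\Lambda$ by combining two estimates.

The first is for functions of large variation. Let $f\in{\cal H}$ with $\|f\|_\infty=1$ and $v:=\Var_1f\geq L$. There is a point $a\in\Di$ with
\begin{equation}\label{ebary}
\int_{\Ti}b_a(z)\,|f'(z)|\,|dz|=0 .
\end{equation}
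This is the conformal barycenter of \cite{DE}. It exists because the integral, as a function of $a$, extends continuously to $\Db$ with boundary values $-va$. Put $g:=f-f(a)$ and
\[
h_1:=\frac{b_a+b_a^{-1}}{2},\qquad h_2:=\frac{b_a-b_a^{-1}}{2i},
\]
where $b_a^{-1}=1/b_a$. Since $g(a)=0$, the functions $h_jg$ belong to ${\cal H}$. On $\Ti$, each $h_j$ takes values in $[-1,1]$ and has total variation $4$. Therefore $\|(1\pm h_j)g\|_\infty\leq4$, and by (\ref{ebary})
\[
\Var_1\big((1\pm h_j)g\big)\leq\int_{\Ti}(1\pm h_j)|f'|\,|dz|+4\|g\|_\infty\leq v+8 .
\]
Given a unit vector $x\in X$, set $u:=g(T)x$ and $w_j:=(h_jg)(T)x$. We have just shown that
\[
\|u\pm w_j\|\leq R:=\Lambda\,4^{1-\beta}(v+12)^\beta,\qquad j=1,2 .
\]
On the other hand $u=b_a(T)(w_1-iw_2)$, so by (\ref{emob}) one of the vectors $w_j$ has norm at least $(2M)^{-1}\|u\|$. Hence $\|u\|\leq\gamma R$ by (\ref{euc}). Since $N(f)=(1+v)^\beta$ and $|f(a)|\leq1$, homogeneity gives
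\begin{equation}\label{elarge}
\|f(T)\|\leq(1+\gamma_1\Lambda)N(f)\quad\mbox{whenever }\Var_1f\geq L\|f\|_\infty .
\end{equation}

For the second estimate, let $f\in{\cal H}$ with $\|f\|_{V_p}\leq1$, and let $r_j$ be the rational function of Proposition~\ref{papp} for $m=2^j$. By Lemma~\ref{lrat},
\[
N(r_{j+1}-r_j)\leq c\,2^{-j/p}(j^22^j)^\beta .
\]
The right side is summable because $\beta<1/p$. Choose $J$ so that its sum over $j\geq J$ is at most $\gamma_1/(1+L)$. Now $r_j(T)\to f(T)$, and $\|r_J(T)\|\leq c_1$ by Lemma~\ref{lrat}, with $c_1$ depending only on $J$ and $M$. Thus
\begin{equation}\label{esmall}
\|f(T)\|\leq\Big(c_1+\frac{\gamma_1\Lambda}{1+L}\Big)\|f\|_{V_p},\qquad f\in{\cal H}.
\end{equation}

If $\Var_1f\leq L\|f\|_\infty$, then $\|f\|_{V_p}\leq(1+L)N(f)$. So (\ref{elarge}) and (\ref{esmall}) together give
\[
\Lambda\leq\max\{1,(1+L)c_1\}+\gamma_1\Lambda .
\]
As $\Lambda$ is finite and $\gamma_1<1$, this bounds $\Lambda$ in terms of $X$ and $K$. The theorem now follows from (\ref{esmall}).
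\eop

\begin{cor}\label{cabel}
Let $T$, $p$, $c$ be as in Theorem~\ref{tcalc}(I). If $f\in A(\Di)$ and $\Var_qf<\infty$ for some $q\in[1,p)$, then $f(\rho T)$ converges in norm as $\rho\uparrow1$, and the limit has norm at most $c\|f\|_{V_p}$.
\end{cor}
\proof
On $\Ti$ the function $f_\rho$ is an average of rotations of $f$, so its $V_q$ and $V_p$ norms do not exceed those of $f$. Also $f_\rho\to f$ uniformly. The inequality $(\Var_ph)^p\leq(2\|h\|_\infty)^{p-q}(\Var_qh)^q$ then shows that $f_\rho\to f$ in the norm of $V_p$.
\eop

\section{Hilbert and superreflexive spaces}\label{s4}

In this section we construct Kreiss operators that detect the variation of a function, and then prove Theorem~\ref{tmain}. The use of conditional bases to produce Kreiss operators goes back to McCarthy and Schwartz \cite{MS}. The device of pairing two weighted trigonometric systems appears in \cite{GW}.

\begin{lemma}\label{lblock}
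Let $Y$ be a Banach space, $\kappa\in[0,1)$ and $c_0\geq1$. Suppose that for each $n$ there are basic sequences $(x_k)_{k=1}^n$, $(y_k)_{k=1}^n$ in $Y$, with norms in $[c_0^{-1},c_0]$ and basis constants at most $c_0$, such that
\[
\Big\|\sum_kx_k\Big\|\leq c_0n^{\kappa/2},\qquad
\Big|\sum_kt_k\Big|\leq c_0n^{\kappa/2}\Big\|\sum_kt_ky_k\Big\|\quad(t_k\in\Ci).
\]
Then there is a Kreiss operator $T=\bigoplus_jT_j$ in a closed subspace of $\ell^2(Y)$ with the following properties. The blocks $T_j$ are finite-dimensional and diagonalizable, their eigenvalues form a dense subset of $\Ti$, and
\begin{equation}\label{einc}
\sum_{k=1}^n|f(\zeta_k)-f(\zeta_k')|\leq c\,n^\kappa\sup_j\|f(T_j)\|
\end{equation}
for all $f\in C(\Ti)$, all $n$, and all non-overlapping arcs $[\zeta_k,\zeta_k']$.
\end{lemma}
\proof
Let $j$ run through the countably many choices of an integer $n$, distinct roots of unity $\zeta_1,\zeta_1',\ldots,\zeta_n,\zeta_n'$ in cyclic order, and $\varepsilon_1,\ldots,\varepsilon_n\in\{\pm1,\pm i\}$. In $Y\oplus Y$ put
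\[
e_k:=(x_k,\varepsilon_ky_k),\qquad e_k':=(x_k,-\varepsilon_ky_k).
\]
The sequence $e_1,e_1',\ldots,e_n,e_n'$ has basis constant bounded in terms of $c_0$. Indeed, its partial sum projections of even order are direct sums of those of $(x_k)$ and $(y_k)$, and its coordinate projections are uniformly bounded.

On the span of this sequence define $T_je_k:=\zeta_ke_k$ and $T_je_k':=\zeta_k'e_k'$. Summation by parts gives $\|h(T_j)\|\leq c\|h\|_{V_1}$. For $h(z)=(\mu-z)^{-1}$ we have $\|h\|_{V_1}\leq(1+2\pi)(|\mu|-1)^{-1}$, so $T$ is a Kreiss operator.

The second component of $f(T_j)(\sum_kx_k,0)$ is $\frac12\sum_k\varepsilon_k(f(\zeta_k)-f(\zeta_k'))y_k$. Hence
\[
\Big|\sum_k\varepsilon_k\big(f(\zeta_k)-f(\zeta_k')\big)\Big|\leq2c_0^2n^\kappa\|f(T_j)\| .
\]
Choose the $\varepsilon_k$ so that each non-zero term has argument in $[-\pi/4,\pi/4]$. This gives (\ref{einc}) for the arcs considered, and the general case follows by continuity of $f$.
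\eop

\proofof{Theorem~\ref{tcalc}(II)}
Fix $\alpha\in(1/p,1)$, and let $Y$ be the Hilbert space
\[
L^2([-\pi,\pi];|t|^\alpha dt)\oplus L^2([-\pi,\pi];|t|^{-\alpha}dt).
\]
Let $x_k$ and $y_k$ be the function $e^{ikt}$ in the first and second summand respectively. The Riesz projection is bounded in both summands \cite{Bab}, so these sequences are basic. For $D_n(t):=\sum_{k=1}^ne^{ikt}$ one has
\[
\Big\|\sum_{k=1}^nx_k\Big\|^2=\int_{-\pi}^\pi|D_n|^2|t|^\alpha dt
\leq\int_{-\pi}^\pi\min\{n,\pi/|t|\}^2|t|^\alpha dt\leq c\,n^{1-\alpha}.
\]
If $P=\sum_{k=1}^nt_ke^{ikt}$, then $2\pi\sum_kt_k=\int P\overline{D_n}\,dt$. By the Cauchy--Schwarz inequality, the hypotheses of Lemma~\ref{lblock} hold with $\kappa=1-\alpha$.

By (\ref{einc}), the $n$-th largest increment of $f$ over any family of non-overlapping arcs is at most $cn^{-\alpha}\sup_j\|f(T_j)\|$. Since $\alpha p>1$ and the eigenvalues are dense in $\Ti$,
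\begin{equation}\label{elow}
\|f\|_{V_p}\leq c\sup_j\|f(T_j)\|,\qquad f\in C(\Ti).
\end{equation}
For $f\in{\cal H}$ the supremum equals $\|f(T)\|$.
\eop

\proofof{Theorem~\ref{tmain}}
Write $E_s:=\{z\in\Ti\colon|\psi(z)|\leq s\}$. The implication (II)$\Rightarrow$(I) is trivial.

(I)$\Rightarrow$(III): given $p>1$, take $T=\bigoplus_jT_j$ satisfying (\ref{elow}). The Ritt operator $S:=\Psi(F;T)$ is the direct sum of the operators $\phi(T_j)$. Hence $\phi(\Ti)\subseteq\sigma(S)$, and Lemma~\ref{lspec} gives (\ref{estolz}).

For $s>0$ put $g:=s/(s+\psi)$. The operators $g(T_j)$ are the blocks of $s((1+s)I-S)^{-1}$. So (\ref{elow}) gives $\|g\|_{V_p}\leq c$, uniformly in $s$. On $E_s$ we have $|g|\geq1/2$, and $\psi=s/g-s$. Therefore $\Var_p(\psi;E_s)\leq4s\Var_pg$, which is (\ref{evar}).

(III)$\Rightarrow$(II): let $\lambda\neq0$ satisfy (\ref{esep}), and put $g:=\lambda/(\lambda+\psi)\in A(\Di)$. We claim that for each $p>1$
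\begin{equation}\label{egvar}
\|g\|_{V_p}\leq c_p',
\end{equation}
where $c_p'$ depends on $\lambda$ only through the constant in (\ref{esep}).

Set $s_i:=2^i|\lambda|$ for $i\geq0$, and consider a finite family of non-overlapping arcs. Say that an arc $[\zeta,\zeta']$ has level $i$ if $i$ is the least index for which an endpoint lies in $E_{s_i}$. Then $|\lambda|+|\psi|\geq s_i/2$ at both endpoints, so (\ref{esep}) gives
\[
|g(\zeta)-g(\zeta')|\leq c\,2^{-i}\min\{1,\,s_i^{-1}|\psi(\zeta)-\psi(\zeta')|\}.
\]
If the other endpoint is not in $E_{2s_i}$, move it along the arc to a point where $|\psi|=2s_i$. The minimum on the right equals $1$ for the shortened arc, so it has not decreased. After this change, the arcs of level $i$ have both endpoints in $E_{2s_i}$. By (\ref{evar}), the original arcs of level $i$ therefore contribute at most $(c\,c_p2^{-i})^p$ to $\sum|g(\zeta)-g(\zeta')|^p$. Summing over $i$ proves (\ref{egvar}).

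Now let $T$ be a Kreiss operator in a superreflexive space. Taking $s=2$ in (\ref{evar}) shows that $\Var_q\phi<\infty$ for all $q>1$, so $S:=\Psi(F;T)$ exists by Corollary~\ref{cabel}. By the same corollary and (\ref{egvar}), $g(\rho T)$ converges to an operator $G$ with $\|G\|\leq c$. Passing to the limit in $(\lambda I+\psi(\rho T))g(\rho T)=\lambda I$, where the factors commute, we obtain
\[
G=\lambda\big((1+\lambda)I-S\big)^{-1}.
\]
Since (\ref{esep}) holds uniformly for $|1+\lambda|>1$, the operator $S$ is a Ritt operator.
\eop

\section{General Banach spaces}\label{s5}

In this section we prove Theorem~\ref{tban}. Let ${\cal B}$ be the minimal M\"obius invariant space \cite{AFP}, consisting of the holomorphic functions on $\Di$ with
\[
\|f\|_{\cal B}:=|f(0)|+|f'(0)|+\int_{\Di}|f''|\,dA<\infty .
\]
Dilations converge in the Bergman space with exponent $1$, so $f_\rho\to f$ in ${\cal B}$. Checking on monomials gives the formula
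\begin{equation}\label{erep}
f(z)=f(0)+f'(0)z+z^2\int_{\Di}f''(a)\,k_a(z)\,dA(a),\qquad k_a(z):=\frac{1-|a|^2}{1-\bar az}.
\end{equation}
The quantities $\|k_a\|_\infty$, $\int|k_a'|^2dA$ and $\|k_a\|_{\cal B}$ are bounded uniformly in $a\in\Di$. It follows from (\ref{erep}) that ${\cal B}\subseteq A(\Di)$ and
\begin{equation}\label{edir}
\|f\|_\infty+\Big(\int_{\Di}|f'|^2dA\Big)^{1/2}\leq c\,\|f\|_{\cal B}.
\end{equation}
By Leibniz's rule, $\|fg\|_{\cal B}\leq c\|f\|_{\cal B}\|g\|_{\cal B}$. Taking $g=k_a$ shows that multiplication by $z$ is a Kreiss operator in ${\cal B}$.

For an arbitrary Kreiss operator $T$, (\ref{ekr}) and (\ref{erep}) give Vitse's estimate \cite{Vit}
\begin{equation}\label{evit}
\|f(T)\|\leq c\,\|f\|_{\cal B},\qquad f\in{\cal H}.
\end{equation}
Consequently $f(\rho T)$ converges in norm for each $f\in{\cal B}$, and the limit obeys the same bound.

\bigskip

\proofof{Theorem~\ref{tban}}
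(I)$\Rightarrow$(II): let $T$ be multiplication by $z$ in ${\cal B}$. Then $S:=\Psi(F;T)$ is multiplication by $\phi$. Point evaluations are eigenvectors of $S^*$, so Lemma~\ref{lspec} gives (\ref{estolz}). Applying the resolvent of $S$ to the constant function $1$ shows that $g:=s/(s+\psi)$ satisfies $\|g\|_{\cal B}\leq c$, uniformly in $s>0$. Where $|\psi|\leq s$ we have $|g|\geq1/2$, and differentiating $\psi=s/g-s$ yields
\[
|\psi''|+s^{-1}|\psi'|^2\leq c\,s\,(|g''|+|g'|^2).
\]
Together with (\ref{edir}) this proves (\ref{earea}).

(II)$\Rightarrow$(I): the case $s=2$ of (\ref{earea}) shows that $\phi\in{\cal B}$, so $\Psi(F;T)$ exists. Let $\lambda\neq0$ satisfy (\ref{esep}), and put $g:=\lambda/(\lambda+\psi)$ and $s_i:=2^i|\lambda|$ for $i\geq1$. On the set where $s_i/2\leq|\lambda|+|\psi|<s_i$ we have
\[
|g''|\leq c\,|\lambda|s_i^{-2}\big(|\psi''|+s_i^{-1}|\psi'|^2\big).
\]
By (\ref{earea}) the integral of $|g''|$ over this set is at most $c2^{-i}$. Hence $\|g\|_{\cal B}\leq c$. The argument concludes as for Theorem~\ref{tmain}, with (\ref{evit}) in place of Corollary~\ref{cabel}.
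\eop

\noindent{\bf Remark.}
Let $\theta_F$ be the least angle such that $\psi(\Db)\subseteq\{0\}\cup\{|\arg z|\leq\theta_F\}$. For each $\varepsilon>0$, inequality (\ref{esep}) holds uniformly for $|\arg\lambda|\leq\pi-\theta_F-\varepsilon$. The two proofs therefore show that $I-\Psi(F;T)$ is sectorial of angle $\theta_F$. Unitary operators with spectrum $\Ti$ show that no smaller angle is possible in general. For $A_\alpha$ the angle is $\alpha\pi/2$, as in \cite[Theorem 7.2]{Dun}.

\section{Monotone probabilities and examples}\label{s6}

In this section we prove Corollary~\ref{cmon} and Theorem~\ref{tsharp}. For $b>0$ and $x\geq0$ put
\[
\omega(b):=\sum_kF(k)\min\{1,kb\},\qquad\tau(x):=\sum_{k>x}F(k).
\]
Clearly $|\psi(z)|\leq2\omega(|1-z|)$ on $\Db$. Let $U_n$ be the uniform probability on $\{1,\ldots,n\}$, with generating function
\[
u_n(z)=\frac{z(1-z^n)}{n(1-z)} .
\]
If $F$ is non-increasing on $\Ni$, then $F=F(0)\delta_0+\sum_nw_nU_n$ with $w_n:=n(F(n)-F(n+1))\geq0$. Moreover $\omega(b)$ is comparable to $\sum_nw_n\min\{1,nb\}$, with absolute constants.

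\begin{lemma}\label{lmon}
Let $F$ be non-increasing on $\Ni$, let $z\in\Db\backslash\{1\}$, and put $b:=|1-z|$. Then
\[
\sum_{nb>1/2}w_n\leq c\RRe\psi(z),\qquad \omega(b)\leq c\,|\psi(z)| .
\]
\end{lemma}
\proof
If $(k-1)b\leq1/2$, then $\RRe(1+z+\cdots+z^{k-1})\geq k/2$, and so $|1-z^k|\geq kb/2$. When $1/2<nb<4$ this applies to all $k\leq\lceil n/8\rceil$. Since $2\RRe(1-z^k)\geq|1-z^k|^2$, it follows that $\RRe(1-u_n(z))\geq c^{-1}$. The same bound holds when $nb\geq4$, because then $|u_n(z)|\leq1/2$. This proves the first inequality.

When $nb\leq1/2$, the quotient $(1-u_n(z))/(1-z)$ has real part at least $n/4$. Therefore
\[
\frac b4\sum_{nb\leq1/2}nw_n\leq|\psi(z)|+2\sum_{nb>1/2}w_n ,
\]
and the second inequality follows from the first.
\eop

We shall use the following observation. Suppose that $F(1),F(2)>0$ and $|\psi|\leq c\RRe\psi$ on $\Ti$. Then (\ref{estolz}) holds. Indeed, $1-|\phi|^2=2\RRe\psi-|\psi|^2$ gives the inequality on $\Ti$ near $1$, and $|\phi|<1$ on $\Ti\backslash\{1\}$. It extends to $\Db$ by convexity, as in Lemma~\ref{lspec}.

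\bigskip

\proofof{Corollary~\ref{cmon}}
We may assume $F\neq\delta_0$. We first check that (\ref{etail}) is equivalent to (\ref{estolz}); compare \cite{Cun}.

If (\ref{etail}) holds, then $F(1),F(2)>0$. With $b=|1-z|$, Lemma~\ref{lmon} gives
\[
|\psi(z)|\leq2\omega(b)\leq c\,\tau(1/b)\leq c\sum_{nb>1}w_n\leq c\RRe\psi(z),
\]
so (\ref{estolz}) holds.

Conversely, assume (\ref{estolz}). Then $h(z):=\psi(e^{-z})$ maps the right half-plane into a sector $|\arg w|\leq\beta\pi/2$ with $0<\beta<1$. Harnack's inequality for $\RRe h^{1/\beta}$ gives $h(Lb)\leq L^\beta h(b)$ for $b>0$ and $L\geq1$. Also $h(b)$ is comparable to $\omega(b)$. Hence the function $W(x):=x\omega(1/x)=\int_0^x\tau$ satisfies $W(Lx)\geq2W(x)$ for a suitable fixed $L$. Then
\[
\sum_{k\leq n}kF(k)\leq W(n)\leq W(Ln)-W(n)\leq Ln\tau(n).
\]

It remains to show that monotonicity implies (\ref{evar}) and convexity implies (\ref{earea}). By Lemma~\ref{lmon}, the set $\{|\psi|\leq s\}$ lies in $\Omega_b:=\{z\in\Db\colon|1-z|\leq b\}$ for some $b$ with $\omega(b)\leq cs$.

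We have $|u_n'|\leq n$. On each arc where $2^j\leq n|1-z|\leq2^{j+1}$, $j\geq0$, we have $|u_n|\leq c2^{-j}$ and $|u_n'|\leq c|1-z|^{-1}$. So the $p$-variation of $u_n$ on that arc is at most $c2^{-j(1-1/p)}$. Summing over $j$, we obtain for $p>1$
\[
\Var_p(u_n;\Omega_b\cap\Ti)\leq c_p\min\{1,nb\}.
\]
Multiplying by $w_n$ and summing gives $\Var_p(\phi;\Omega_b\cap\Ti)\leq c_p\omega(b)$, and hence (\ref{evar}).

If $F$ is convex on $\Ni$, then $\phi=F(0)+\sum_nw_n'v_n$ with $w_n'\geq0$, where
\[
v_n(z):=\frac{2}{n(n+1)}\sum_{k=1}^n(n+1-k)z^k
=\frac{2}{n(n+1)}\Big(\frac{nz}{1-z}-\frac{z^2(1-z^n)}{(1-z)^2}\Big).
\]
Again $\sum_nw_n'\min\{1,nb\}\leq c\,\omega(b)$. One has $|v_n'|\leq n$ and $|v_n''|\leq n^2$ on $\Db$, while for $n|1-z|\geq1$
\[
|v_n''(z)|\leq c\,n^{-1}|1-z|^{-3}+c\,|z|^n|1-z|^{-2}.
\]
Integration shows that $\sup_n\|v_n\|_{\cal B}<\infty$. Using also (\ref{edir}), we get
\[
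\int_{\Omega_b}|v_n''|\,dA+\Big(\int_{\Omega_b}|v_n'|^2dA\Big)^{1/2}\leq c\min\{1,nb\}.
\]
Now (\ref{earea}) follows from Minkowski's inequality.
\eop

\proofof{Theorem~\ref{tsharp}}
Let $F:=\sum_{j\geq1}2^{-j}U_{n_j}$, where $n_{j+1}\geq4n_j$. For each $b>0$,
\[
\sum_{n_jb\leq1/2}2^{-j}n_jb\leq c\sum_{n_jb>1/2}2^{-j}.
\]
Hence $|\psi|\leq c\RRe\psi$ by Lemma~\ref{lmon}, and (\ref{estolz}) holds. By the preceding proof $F$ satisfies the conditions of Theorem~\ref{tmain}.

The Dirichlet kernels satisfy $\Var_1u_n\geq c^{-1}\log n$, and $u_n\to0$ pointwise on $\Ti\backslash\{1\}$. Choose the $n_j$ inductively so that $\sum_{i\leq j}2^{-i}u_{n_i}$ has variation greater than $j$ on some finite set $Z_j\subseteq\Ti\backslash\{1\}$, and $\Var_1(u_{n_j};Z_i)\leq1$ for all $i<j$. Then $\Var_1(\phi;Z_j)\geq j-1$, so $\Var_1\phi=\infty$.

Suppose that $X$ is not superreflexive, so that some non-reflexive space is finitely representable in $X$. By a theorem of Singer and Pe{\l}czy\'nski \cite{Pcz}, every non-reflexive Banach space contains a bounded basic sequence $(y_k)$ with $y^*(y_k)=1$ for all $k$, for some bounded functional $y^*$. Put $y_0:=0$ and $x_k:=y_k-y_{k-1}$. The norms of the $x_k$ are bounded above and below, and $\sum_{k\leq n}x_k=y_n$ is bounded. Let $P_l$ be the basis projections of $(y_k)$. For a finite sum $x=\sum_kt_kx_k$ we have
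\[
\sum_{k\leq l}t_kx_k=P_lx+y^*(x-P_lx)\,y_l ,
\]
so $(x_k)$ is basic.

Transferring initial segments of the two sequences to $X$, we may apply Lemma~\ref{lblock} with $Y=X$ and $\kappa=0$. If $\Psi(F;T)$ existed, its blocks $\phi(T_j)$ would be uniformly bounded, and (\ref{einc}) would give $\Var_1\phi<\infty$.
\eop

\noindent{\bf Remark.}
Condition (\ref{evar}) does not follow from (\ref{estolz}). For $0<\alpha<1$, let $F$ be supported on the powers of two, with $F(2^j):=(1-2^{-\alpha})2^{-j\alpha}$ for $j\geq0$. Then $|\psi(e^{it})|\leq c|t|^\alpha$ for $0<|t|\leq\pi$, and the term with $2^j|t|\in(\pi/2,\pi]$ gives $\RRe\psi(e^{it})\geq c^{-1}|t|^\alpha$. So (\ref{estolz}) holds. But a function of finite $p$-variation has Fourier coefficients $O(k^{-1/p})$, so (\ref{evar}) fails for $p<1/\alpha$. Thus Theorems \ref{tban}, \ref{tmain} and \ref{tpb} describe three strictly increasing classes of probabilities.

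\section{Power-bounded operators}\label{s7}

This section proves Theorem~\ref{tpb} and does not depend on Sections \ref{s3}--\ref{s6}. For $G\in\ell^1(\Zi^+)$, let $\|G\|_{(X)}$ be the norm of convolution by $G$ in $\ell^2(\Zi;X)$. For $x>0$ put
\[
G_x(k):=e^{-kx}G(k),\qquad \dot G_x(k):=ke^{-kx}G(k).
\]
The sequence $G_x$ is an average of the modulations $e^{ikt}G(k)$ against a Poisson kernel. Hence $\|G_x\|_{(X)}\leq\|G\|_{(X)}$.

The next lemma is a form of Peller's inequality \cite{Pel}, as extended to Banach spaces by Haase \cite{Haa}. We include the short proof.

\begin{lemma}\label{ltrans}
If $T\in{\cal L}(X)$ and $C:=\sup_{k\geq0}\|T^k\|<\infty$, then
\[
\Big\|\sum_{k\geq1}G(k)T^k\Big\|\leq2C^2\int_0^\infty\|\dot G_x\|_{(X)}\,dx .
\]
\end{lemma}
\proof
For unit vectors $u\in X$ and $v\in X^*$,
\[
\sum_{k\geq1}k^2e^{-2kx}G(k)\langle T^ku,v\rangle
=\sum_{i\geq1,\,j\geq0}\dot G_x(i+j)\langle e^{-jx}T^ju,\,e^{-ix}T^{*i}v\rangle .
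\]
The right side pairs a convolution in $\ell^2(\Zi;X)$ with an element of $\ell^2(\Zi;X^*)$. Its modulus is at most
\[
C^2\,\frac{e^{-x}}{1-e^{-2x}}\,\|\dot G_x\|_{(X)}\leq\frac{C^2}{2x}\,\|\dot G_x\|_{(X)} .
\]
Multiply by $4x$ and integrate, using $\int_0^\infty4xk^2e^{-2kx}dx=1$.
\eop

\proofof{Theorem~\ref{tpb}}
Necessity follows from Lemma~\ref{lspec}, on taking a unitary $T$ with spectrum $\Ti$.

Assume (\ref{estolz}), and let $X=[Y,H]_\theta$. Convolution by $F$ is a contraction in $\ell^2(\Zi;Y)$. It is a Ritt operator in $\ell^2(\Zi;H)$, by Plancherel's theorem and (\ref{esep}). Blunck's interpolation theorem (\cite{Blu}; see \cite[Section 3]{LL}) states that an operator which is power-bounded in $X_0$ and Ritt in $X_1$ is Ritt in $[X_0,X_1]_\theta$. So convolution by $F$ is a Ritt operator in $\ell^2(\Zi;X)$.

Fix $|\mu|>1$ and put $\lambda:=\mu-1$. Let $G:=\sum_{n\geq0}\mu^{-n-1}F^{*n}$ be the convolution inverse of $\mu\delta_0-F$, and let $h(x):=\psi(e^{-x})$. We have the two bounds
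\[
\|G_x\|_{(X)}\leq\|G\|_{(X)}\leq c|\lambda|^{-1},\qquad
\|G_x\|_{(X)}\leq\|G_x\|_{\ell^1}\leq(|\mu|-1+h(x))^{-1}.
\]
Together they give $\|G_x\|_{(X)}\leq c(|\lambda|+h(x))^{-1}$. Differentiating $(\mu-\phi)^{-1}$ shows that $\dot G_x=\dot F_x*G_x*G_x$. Since $F\geq0$, we also have $\|\dot F_x\|_{\ell^1}=h'(x)$. Finally, $|G(0)|\leq c|\lambda|^{-1}$ by (\ref{esep}).

For power-bounded $T\in{\cal L}(X)$ the resolvent $(\mu I-\Psi(F;T))^{-1}$ equals $\sum_kG(k)T^k$. By Lemma~\ref{ltrans} its norm is at most
\[
\frac c{|\lambda|}+c\int_0^\infty\frac{h'(x)}{(|\lambda|+h(x))^2}\,dx\leq\frac{c'}{|\mu-1|}.
\]
Thus $\Psi(F;T)$ is a Ritt operator.
\eop

\section{Appendix}\label{sapp}

Here we prove Proposition~\ref{papp}. All constants are absolute. Put $\eta:=m^{-1/p}$ and $Q:=m^2$, and identify $\Ti$ with $\Ri/2\pi\Zi$ with its usual distance.

By a {\it cell} we mean a set
\[
C=C(x,r,R):=\{t\colon r\leq{\rm dist}(t,x)\leq R\},\qquad 0\leq r<R\leq\pi/4 ,
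\]
and we write $C^*:=\{t\colon r/2\leq{\rm dist}(t,x)\leq2R\}$.

\begin{lemma}\label{lcover}
The circle can be covered by at most $c\,m\log m$ cells $C$ such that $f$ has oscillation at most $c\eta$ on each $C^*$.
\end{lemma}
\proof
Go once round the circle from $t=0$, marking a point each time $f$ has moved by $\eta$ from its value at the last mark. Since $\Var_pf\leq1$, this happens at most $m$ times. Mark also the multiples of $\pi/2$. We obtain a set $E$ of at most $3m$ points. The complementary arcs, which we call gaps, have length at most $\pi/2$. On each gap $f$ is within $\eta$ of a constant of modulus at most $1$.

Let $I$ be a gap and $x$ one of its endpoints. For $k\geq1$ put $d_k:=2^{-k}|I|$. Call the triple $(I,x,k)$ {\it free} if no point of $E$ has distance from $x$ in $[d_k/Q,Qd_k]$. The other endpoint of $I$ shows that $Qd_k<|I|$ for a free triple. In particular $k=1$ is not free. All large $k$ are free.

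We claim that at most $c\,m\log m$ triples are not free. By symmetry, consider those where $x$ is the right endpoint of $I$. Let $x'\in E$ be at distance $\rho\in[d_k/Q,Qd_k]$ from $x$. If $\rho\geq|I|$ then $2^k\leq Q$, which accounts for $c\,m\log m$ triples. Otherwise $x'$ lies to the right of $x$. Let $J$ be the leftmost among the longest gaps between $x$ and $x'$. Then
\[
\rho/(3m)\leq|J|\leq\rho<|I| ,
\]
and $I$ is the first gap to the left of $J$ with length at least $|J|$. So $J$ determines $I$ and $x$. Since $|J|/Q\leq d_k\leq3mQ|J|$, it leaves at most $c\log m$ values of $k$. The claim follows.

For each triple that is not free, take the arc
\[
C:=\{t\in I\colon d_{k+1}\leq{\rm dist}(t,x)\leq d_k\},
\]
regarded as a cell with $r=0$ about its midpoint. Then $C^*\subseteq I$, so $f$ has oscillation at most $2\eta$ on $C^*$.

For each pair $(I,x)$ and each maximal run $k_1\leq k\leq k_2$ of free indices, take the cell $C:=C(x,d_{k_2+1},d_{k_1})$, with inner radius $0$ if $k_2=\infty$. Every run is preceded by an index that is not free. So there are at most $c\,m\log m$ cells altogether, and they cover the circle.

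If $k_2=\infty$, then $C^*$ is an arc meeting $E$ only at $x$, and the oscillation is at most $4\eta$. Suppose that $k_2<\infty$. The set
\[
\Gamma:=\{t\colon d_{k_2}/Q\leq{\rm dist}(t,x)\leq Qd_{k_1}\}
\]
contains $C^*$ and consists of two arcs, each lying in a gap. Let $a_+$ and $a_-$ be the constants attached to these gaps. It suffices to show that $\Delta:=|a_+-a_-|\leq c\eta$. This is where analyticity enters, through the classical argument of Lindel\"of.

The function $g:=(f-a_+)(f-a_-)$ satisfies $|g|\leq\eta(\eta+\Delta)$ on $\Gamma$ and $|g|\leq4$ on $\Db$. With $d:=d_{k_1}$, consider the crosscut
\[
\{z\in\Db\colon|z-e^{ix}|=|e^{id}-1|\},
\]
which joins the two arcs of $\Gamma$. Points of $\Ti\backslash\Gamma$ have distance from $x$ less than $d/Q$ or greater than $Qd$. Estimating the Poisson kernel, we see that $\Ti\backslash\Gamma$ has harmonic measure at most $c/Q\leq c\eta^2$ at every interior point of the crosscut. Hence $|g|\leq\eta\Delta+c\eta^2$ along the crosscut.

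If $\Delta>2\eta$, then $f$ is nearer to $a_+$ at one end of the crosscut and nearer to $a_-$ at the other. At some point it is equidistant from them, and there $|g|\geq\Delta^2/4$. Thus $\Delta^2/4\leq\eta\Delta+c\eta^2$, and $\Delta\leq c\eta$.
\eop

\proofof{Proposition~\ref{papp}}
Let $\chi(s):=|e^{is}-1|^2$. This function increases on $[0,\pi]$, and $\chi(2s)\geq2\chi(s)$ for $0\leq s\leq\pi/2$. For each cell $C=C(x,r,R)$ of Lemma~\ref{lcover} and an integer $N$, put
\[
w_C(t):=\Big(1+\Big(\frac{\chi(r)}{\chi(t-x)}\Big)^N+\Big(\frac{\chi(t-x)}{\chi(R)}\Big)^N\Big)^{-1},
\]
omitting the middle term if $r=0$. This is a rational function of $e^{it}$ of degree at most $4N$. On the circle it takes values in $[0,1]$, with $w_C\geq1/3$ on $C$ and $w_C\leq2^{-N}$ off $C^*$.

Let $a_C$ be a value of $f$ on $C$, and define
\[
r_0:=\sum_Ca_Cw_C\Big/\sum_Cw_C .
\]
The denominator is at least $1/3$ on $\Ti$. At a given point $t$, separate the cells with $t\in C^*$ from the others. This gives
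\[
|r_0-f|\leq c\eta+c\,2^{-N}m\log m\quad\mbox{on }\Ti .
\]
For a suitable $N\leq c\log m$ the right side is at most $\eta':=c'\eta$, and $\deg r_0\leq c\,m\log^2m$.

It remains to remove the poles of $r_0$ in $\Di$. Let $B$ be the Blaschke product with these poles as its zeros. Then $h:=B(r_0-f)$ belongs to $A(\Di)$, and $\|h\|_\infty\leq\eta'$. With $B_1$ from Lemma~\ref{lpick}, set
\[
r_1:=r_0-\eta'B_1/B=f+(h-\eta'B_1)/B .
\]
The first expression shows that $r_1$ is rational of degree at most $3\deg r_0$, with no poles on $\Ti$. The second shows that $r_1$ has no poles in $\Di$ and that $\|r_1-f\|_\infty\leq2\eta'$.
\eop

\end{document}
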